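# The Addition Theorem for algebraic entropy: locally finite counterexamples and the classification of solvable varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We disprove the conjecture that algebraic entropy is additive on locally finite groups. Both inequalities of the Addition Theorem fail for metabelian groups of exponent 6, and additivity fails for locally finite $p$-groups for every prime $p$. On the other hand, we prove the Addition Theorem for all endomorphisms of groups having a solvable, locally nilpotent subgroup of finite index. It follows that a solvable variety of groups satisfies the Addition Theorem if and only if it is locally nilpotent.

## 1. Introduction

Let $\phi$ be an endomorphism of a group $G$. For a nonempty finite set $F\subseteq G$, put
$$T_n(\phi,F)=F\phi(F)\cdots\phi^{n-1}(F),\qquad H(\phi,F)=\lim_{n\to\infty}\frac{\log|T_n(\phi,F)|}{n}.$$
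By subadditivity, the limit exists and equals the infimum. The *algebraic entropy* of $\phi$ is $h(\phi)=\sup_F H(\phi,F)$; see [DG1]. When $\phi$ is understood, $h(S)$ denotes the entropy of the map induced on an invariant section $S$ of $G$.

A group $G$ *satisfies the Addition Theorem* if
$$h(G)=h(N)+h(G/N)\tag{AT}$$
for every endomorphism $\phi$ and every normal subgroup $N$ with $\phi(N)\subseteq N$. If $\phi$ is an automorphism, a subgroup $S$ is *stable* if $\phi(S)=S$.

### Previous results

The Addition Theorem was proved for torsion abelian groups by Dikranjan, Goldsmith, Salce and Zanardo [DGSZ], and for all abelian groups by Dikranjan and Giordano Bruno [DG2]. Giordano Bruno and Salizzoni [GSa] treated finitely quasihamiltonian locally finite groups, which include torsion FC-groups. Shlossberg proved it for torsion nilpotent groups of class two [S1], and recently for all nilpotent groups and for automorphisms of $\omega$-hypercentral groups [S2].

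Giordano Bruno and Spiga [GSp] observed that (AT) fails for the identity map of the lamplighter group, because that group has exponential growth. Locally finite groups have no such obstruction. The conjecture that *every locally finite group satisfies the Addition Theorem* is [GST, Conjecture 7.3]; it is restated in [GSa], where it is also attributed to [GSp]. More broadly, [GSa] asks which non-abelian groups satisfy the Addition Theorem.

### New results

**Theorem A.** *Every group with a solvable, locally nilpotent subgroup of finite index satisfies the Addition Theorem.*

This includes all virtually nilpotent groups and all solvable $p$-groups. The next theorem disproves the conjecture. It also shows that neither "solvable" nor "locally nilpotent" can be omitted from Theorem A, even for locally finite groups.

**Theorem B.** *There are locally finite groups $G$, with automorphisms $\phi$ and stable normal subgroups $N$, of each of the following kinds.*

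1. *Given any finite non-nilpotent group $K$: the group $G$ is metabelian, lies in the variety generated by $K$, and satisfies*
$$h(N)+h(G/N)<\infty=h(G).$$
2. *The group $G$ lies in the variety generated by $S_3$, and*
$$h(G)\le\log12<\log18\le h(N)+h(G/N).$$
3. *Given any prime $p$: the group $G$ is a $p$-group, and*
$$h(N)=0,\qquad h(G/N)\le\log p,\qquad h(G)=\infty.$$

Together these results settle the problem for solvable varieties.

**Theorem C.** *For a variety $\mathfrak V$ of solvable groups, the following are equivalent.*

1. *Every group in $\mathfrak V$ satisfies the Addition Theorem.*
2. *(AT) holds for automorphisms and stable normal subgroups of the locally finite groups in $\mathfrak V$.*
3. *Every finite group in $\mathfrak V$ is nilpotent.*
4. *Every group in $\mathfrak V$ is locally nilpotent.*

*Proof from Theorems A and B.* The implication (1)⇒(2) is trivial, (2)⇒(3) is Theorem B(1), and (4)⇒(1) follows from Theorem A. For (3)⇒(4), use the theorem of Robinson and Wehrfritz that a finitely generated solvable group whose finite quotients are all nilpotent is nilpotent [R, 15.5.3]. ∎

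Theorem A rests on a structure theorem (Theorem 4.6): a solvable, locally nilpotent group generated by finitely many orbits of an automorphism of finite entropy is hypercentral. Theorem B rests on the fact that composing $\phi$ with an inner automorphism of $G$ preserves $h(G)$ and $h(G/N)$, but, as we show, can change $h(N)$.

Theorem B(1) contradicts a statement in [S1]. Remark 5.4 locates the error in its proof.

## 2. Preliminaries

We use four elementary facts.

**(F1)** Entropy does not increase on passing to invariant subgroups or quotients. If $G$ is a directed union of invariant subgroups $G_i$, then $h(G)=\sup_i h(G_i)$.

**(F2)** If $\psi(x)=g\phi(x)g^{-1}$ with $g\in G$, then $h(\psi)=h(\phi)$. Indeed,
$$T_n(\phi,Fg)=T_n(\psi,F)\,g\phi(g)\cdots\phi^{n-1}(g).$$

**(F3)** Let $t$ be a linear endomorphism of a vector space $V$ over a finite field $\mathbb F$. The *rank* of $V$ means its rank as an $\mathbb F[t]$-module. Then
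$$h(t)=\operatorname{rank}(V)\log|\mathbb F|.$$
By (F1), it suffices to check this on the direct sum of $\mathbb F[t]^r$ and a finite module, where it is immediate. Rank is additive in exact sequences. If $t$ is invertible, the ranks for $t$ and $t^{-1}$ agree, and rank zero means that every vector has a finite $t$-orbit.

**(F4)** Multiplication by $t$ on $\mathbb Z[t]$ has infinite entropy: take $F=\{0,\dots,m\}$ for arbitrary $m$.

For an endomorphism $\phi$ of $G$, let $\widehat G$ be the direct limit of $G\xrightarrow{\phi}G\xrightarrow{\phi}\cdots$. Its elements are sequences $(g_i)_{i\ge j}$ with $g_{i+1}=\phi(g_i)$, modulo eventual equality. It satisfies every law of $G$, and $\phi$ induces an automorphism $\widehat\phi$ of it. If $N$ is an invariant normal subgroup, then $\widehat N$ is a stable normal subgroup of $\widehat G$, with quotient $\widehat{G/N}$.

**Lemma 2.1.** $h(\widehat\phi)=h(\phi)$.

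*Proof.* Let $\iota:G\to\widehat G$ be the canonical map. Every finite subset of $\widehat G$ has the form $\widehat\phi^{-j}(\iota F)$. It therefore suffices to prove $H(\widehat\phi,\iota F)=H(\phi,F)$. The inequality $\le$ is clear.

Fix $m$ and put $X=T_m(\phi,F)$. For some $j\ge1$ we have $|\phi^j(X)|=|\iota X|$. Hence
$$|T_{j+km}(\phi,F)|\le |T_j(\phi,F)|\,|\iota X|^k,$$
so $H(\phi,F)\le\frac1m\log|T_m(\widehat\phi,\iota F)|$. Let $m\to\infty$. ∎

Thus passage to the direct limit preserves all three terms of (AT). In particular, for Theorem B it suffices to construct examples with endomorphisms.

## 3. Additivity along FC-central series

Let $\phi$ be an automorphism of $G$, and $N$ a stable normal subgroup. An *FC-central series for $N$ in $G$* is an ascending series $(N_\alpha)_{\alpha\le\lambda}$ of stable normal subgroups of $G$, continuous at limit ordinals, such that $N_0=1$, $N_\lambda=N$, and each element of $N_{\alpha+1}/N_\alpha$ has finitely many conjugates in $G/N_\alpha$.

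**Proposition 3.1.** *If $N$ has an FC-central series in $G$, then (AT) holds.*

*Proof.* Use bars for images modulo $N$. We prove by induction on $\lambda$ that, for every nonempty finite $F\subseteq G$,
$$H(\phi,F)\le h(N)+H(\bar\phi,\bar F),\qquad h(G)\ge h(N)+h(G/N).\tag{3.1}$$

The case $\lambda=1$ adapts the argument for central subgroups in [S2, Lemmas 4.1 and 4.2]. Every finite subset of $N$ lies in a finite set $E\subseteq N$ that contains $1$ and is invariant under conjugation by $G$. Each $\phi^i(E)$ commutes setwise with all subsets of $G$. So, for finite $B\subseteq G$,
$$|T_n(\phi,EB)|=|T_n(\phi,E)T_n(\phi,B)|\ge |T_n(\phi,E)|\,|T_n(\bar\phi,\bar B)|.$$
This gives the second inequality.

For the first, put $X=T_m(\phi,F)$ and choose $Y\subseteq X$ mapping bijectively onto $\bar X$. Choose $E$ as above with $X\subseteq EY$. Then
$$T_{mk}(\phi,F)\subseteq T_k(\phi^m,E)T_k(\phi^m,Y)\subseteq T_{mk}(\phi,E)T_k(\phi^m,Y).$$
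Hence $H(\phi,F)\le h(N)+\frac1m\log|T_m(\bar\phi,\bar F)|$. Let $m\to\infty$.

If $\lambda=\beta+1$, combine (3.1) for the pairs $(G,N_\beta)$ and $(G/N_\beta,N/N_\beta)$ with the equality $h(N)=h(N_\beta)+h(N/N_\beta)$. This equality follows from the inductive hypothesis for $(N,N_\beta)$.

If $\lambda$ is a limit ordinal, then $h(N)=\sup_{\alpha<\lambda}h(N_\alpha)$. Each finite set has the same size modulo $N$ as modulo some $N_\alpha$ with $\alpha<\lambda$. Since $H$ is an infimum over $n$, it follows that
$$H(\bar\phi,\bar F)=\inf_{\alpha<\lambda}H(\phi_{G/N_\alpha},FN_\alpha/N_\alpha).$$
This gives the first inequality. The second follows from $h(G)\ge h(N_\alpha)+h(G/N_\alpha)\ge h(N_\alpha)+h(G/N)$. ∎

A group is *hypercentral* if its transfinite upper central series reaches the whole group. Intersecting that series with $N$ shows that (AT) holds for automorphisms and stable normal subgroups of every hypercentral group.

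## 4. Finite entropy forces hypercentrality

Let $\phi$ be an automorphism of a group $Q$. Put $\Gamma=Q\rtimes\langle t\rangle$, where $t$ has infinite order and $tgt^{-1}=\phi(g)$. We call $Q$ *finitely $\phi$-generated* if it is generated by finitely many $\langle\phi\rangle$-orbits. Equivalently, $\Gamma$ is finitely generated.

For $\Lambda\le Q$, let $I_\Lambda$ be the augmentation ideal of its group ring. We say that $Q$ acts *locally nilpotently* on a module $V$ if, for every $v\in V$ and every finitely generated $\Lambda\le Q$, some power of $I_\Lambda$ kills $v$. We write $V^Q$ for the fixed vectors. The main task is to prove that such vectors exist under an entropy hypothesis (Proposition 4.5).

### 4.1. Modules of rank zero

**Lemma 4.1.** *Let $\Gamma$ be any finitely generated group, $Q$ a solvable normal subgroup, and $t\in\Gamma$ an element with $[\Gamma:\langle t\rangle Q]<\infty$. Suppose that $\Gamma$ acts on a set $X$, and that $t$ and each individual element of $Q$ have only finite orbits. Then all $\Gamma$-orbits are finite.*

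*Proof.* Induct on the derived length of $Q$; the case $Q=1$ is clear. Let $A$ be the last nontrivial derived subgroup of $Q$. Fix $x\in X$, with stabilizer $S$. By induction, applied to the action of $\Gamma/A$ on the $A$-orbits, $AS$ has finite index in $\Gamma$. So $AS$ is finitely generated.

The subgroup $B=A\cap S$ is normal in $AS$, and
$$AS/B=(A/B)\rtimes(S/B).$$
Thus $S/B$ is finitely generated, and $A/B$ is generated by finitely many $S$-conjugacy classes. The map $aB\mapsto ax$ identifies $A/B$ with $Ax$, equivariantly for $S$. Also, $A/B$ is torsion, since each element of $A$ has a finite orbit through $x$.

Choose $m\ge1$ with $t^m\in S$. The inductive hypothesis applies to the action of $S/B$ on $Ax$, with the element $t^mB$ and the normal subgroup $(S\cap Q)/B$, which embeds in $Q/A$. Hence the $S$-conjugacy classes in $A/B$ are finite. So $A/B$ is a finitely generated torsion abelian group, and is finite. Therefore $[\Gamma:S]<\infty$. ∎

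**Corollary 4.2.** *Let $Q$ be solvable and finitely $\phi$-generated. If $V$ is a nonzero $\mathbb F_p[Q\rtimes\langle t\rangle]$-module of rank zero on which $Q$ acts locally nilpotently, then $V^Q\ne0$.*

*Proof.* Each $g\in Q$ has finite orbits, since $(g-1)^{p^k}=g^{p^k}-1$. By Lemma 4.1, $V$ has a finite nonzero submodule. The image of $Q$ in its automorphism group is a finite $p$-group, which fixes a nonzero vector. ∎

### 4.2. Abelian acting groups

The one-sided modules in the next proof are in the spirit of Bieri and Strebel [BS].

**Lemma 4.3.** *Let $C$ be an abelian, finitely $\phi$-generated group such that either $C^p=1$ or $C/C^p$ is finite. Let $V$ be a nonzero $\mathbb F_p[C\rtimes\langle t\rangle]$-module of finite rank on which $C$ acts locally nilpotently. Then $V^C\ne0$.*

*Proof.* Suppose $V^C=0$. Put $R=\mathbb F_p[C]$ and $I=I_C$. Unless qualified, "submodule" refers to $C\rtimes\langle t\rangle$.

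Pass to a nonzero submodule of least rank, so that all nonzero submodules have the same rank $r$. By Corollary 4.2, $r>0$. If $W\neq0$ is a submodule, then $IW\ne0$, so $W/IW$ has rank zero.

**Claim.** *Every finitely generated submodule $W$ is finitely generated over $R$.*

Let $E$ be a finite subspace generating $W$, and put
$$M=\sum_{j\ge0}Rt^jE.$$
Then $tM\subseteq M$ and $W=\bigcup_{j\ge0}t^{-j}M$. Since $t$ is injective, elements of $M$ that are linearly independent modulo $tM$ are independent over $\mathbb F_p[t]$. Hence $s=\dim M/tM\le r$. We show that $s=0$.

Since $W/IW$ has rank zero, $(1-t^m)E\subseteq IW$ for some $m\ge1$. So $E\subseteq tM+It^{-L}M$ for some $L\ge1$. The right side is invariant under $R$ and $t$, whence
$$M\subseteq tM+It^{-L}M.$$
Applying $t^{-j}$ and inducting on $j$ gives $t^{-j}M\subseteq tM+It^{-j-L}M$ for all $j\ge0$. Iterating, we obtain
$$M\subseteq tM+I^kt^{-kL}M\qquad(k\ge1).$$
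If $s>0$, the $R$-modules $U_k=t^{-kL}M/tM$ therefore satisfy
$$I^kU_k\ne0,\qquad \dim U_k=s(kL+1).\tag{4.1}$$

*Suppose $C^p=1$.* Consider monomials in the elements $g-1$, where $g$ runs through a basis of $C$. By (4.1), some monomial of degree $k$ acts nontrivially on some $u\in U_k$. Use only the finitely many variables occurring in it, and order the monomials by degree and then lexicographically. Each variable has $p$-th power zero, so there is a largest monomial $\mu$ with $\mu u\ne0$. Its degree is at least $k$, and its exponents are at most $p-1$. Thus it has at least $2^{k/(p-1)}$ divisors.

The vectors $\nu u$, for $\nu\mid\mu$, are linearly independent. Indeed, given a nontrivial relation, take its smallest monomial $\nu_0$ and multiply by $\mu/\nu_0$. All other terms vanish, leaving $\mu u=0$. Hence $\dim U_k\ge2^{k/(p-1)}$, contradicting (4.1) for large $k$.

*Suppose $C/C^p$ is finite.* Choose a finitely generated $\Lambda\le C$ with $C=\Lambda C^p$, and $c$ with $I_\Lambda^cE=0$. The group $C$ acts on $U_k$ through a finite abelian $p$-group. Since $C=\phi^j(\Lambda)C^p$, every $\phi^j(\Lambda)$ maps onto this $p$-group. But $I_{\phi^j(\Lambda)}^c$ kills $t^jE$. So $I^c$ kills the image of $t^jE$ in $U_k$ for every $j\ge-kL$. These images generate $U_k$ over the commutative ring $R$. Hence $I^cU_k=0$, contradicting (4.1) for $k\ge c$.

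Thus $M=tM$. The same argument applies with $t^{-1}$ in place of $t$. Consequently, for some $d$,
$$t^{-1}E\subseteq\sum_{j=0}^dRt^jE,\qquad tE\subseteq\sum_{j=0}^dRt^{-j}E.$$
So $\sum_{j=0}^dRt^jE$ is invariant under $t^{\pm1}$, and equals $W$. This proves the claim.

Now take a nonzero finitely generated submodule $W$, and write $W=RE$ with $E$ a finite subspace. If $Z$ is a finite set whose $\langle\phi\rangle$-orbits generate $C$, then
$$IW=\sum_{z\in Z,\ j\in\mathbb Z}t^j(z-1)W=\sum_{z\in Z,\ j\in\mathbb Z}t^jR(z-1)E.$$
So $IW$ is a finitely generated submodule. By the claim, it is finitely generated over $R$. Hence $IW=I_\Lambda W$ for some finitely generated $\Lambda\le C$, and
$$W=E+I_\Lambda W.$$
For some $c$ we have $I_\Lambda^cW=RI_\Lambda^cE=0$. Iteration gives $W=\mathbb F_p[\Lambda]E$. This is finite, because $\mathbb F_p[\Lambda]/I_\Lambda^c$ is finite. That contradicts $r>0$. ∎

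### 4.3. General acting groups

For $\Lambda\le Q$, put $\sqrt\Lambda=\{g\in Q:g^n\in\Lambda\text{ for some }n\ge1\}$. By a theorem of P. Hall [H], this is a subgroup when $Q$ is locally nilpotent.

**Lemma 4.4.** *Let $Q$ be solvable, locally nilpotent and finitely $\phi$-generated, with $h(Q)<\infty$. Then $Q=\sqrt\Lambda$ for some finitely generated subgroup $\Lambda$.*

*Proof.* Induct on the derived length, and let $A$ be the last nontrivial derived subgroup. By induction, $Q=\sqrt{\Lambda_0A}$ for a finitely generated $\Lambda_0$. We may assume that the translates $\phi^j(\Lambda_0)$ generate $Q$. There is a finite set $E\subseteq A$ with
$$\phi^{\pm1}(\Lambda_0)\subseteq\sqrt{\langle\Lambda_0,E\rangle}.$$

Let $D\le A$ be the $\mathbb Z[t^{\pm1}]$-module generated by $E$. By (F4), $D\otimes\mathbb Q$ is a finitely generated torsion $\mathbb Q[t^{\pm1}]$-module, so it is finite-dimensional. Choose a finitely generated subgroup $D_0$ with $E\subseteq D_0\le D\subseteq\sqrt{D_0}$, and put $\Lambda=\langle\Lambda_0,D_0\rangle$. Then $\phi^{\pm1}(\Lambda)\subseteq\sqrt\Lambda$. So $\sqrt\Lambda$ is a stable subgroup containing $\Lambda_0$, and equals $Q$. ∎

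**Proposition 4.5.** *Let $Q$ be solvable, hypercentral and finitely $\phi$-generated, with $h(Q)<\infty$. Let $V\ne0$ be a $\mathbb Z[Q\rtimes\langle t\rangle]$-module on which $t$ has finite entropy and $Q$ acts locally nilpotently. Then $V^Q\ne0$.*

*Proof.* Suppose first that $V$ is torsion-free. Hypercentral groups are locally nilpotent, so we can take $\Lambda$ as in Lemma 4.4. Local nilpotence of the action gives $0\ne v\in V^\Lambda$. For $g\in Q$, the vector $v$ is killed by $g^n-1$ and by $(g-1)^k$ for some $n,k\ge1$. The greatest common divisor of these polynomials over $\mathbb Q$ is $g-1$, so $gv=v$.

Otherwise, pass to a nonzero submodule killed by a prime $p$. It has finite rank by (F3). Passing to a further submodule, assume that all nonzero submodules have the same rank $r$. By Corollary 4.2, we may assume $r>0$.

For a nonzero submodule $W$, let $Q_W$ be the quotient of $Q$ that acts faithfully on $W$. Choose $W$ such that $h(Q_W)$ exceeds the infimum of these entropies by less than $\log p$. Replace $(Q,V)$ by $(Q_W,W)$. Now $Q$ acts faithfully, and
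$$h(Q)<h(Q_W)+\log p\quad\text{for every nonzero submodule }W.\tag{4.2}$$
It suffices to show that $Q=1$.

Suppose not. Choose a central element $z\ne1$, of order $p$ if possible. Let $C$ be the central subgroup generated by its $\langle\phi\rangle$-orbit. Then $C\cong\mathbb Z[t^{\pm1}]/J$, with $J\ne0$ by (F4). If $z$ has order $p$, then $C^p=1$. Otherwise $C$ has no $p$-torsion, so $J$ contains an element not divisible by $p$, and $C/C^p$ is finite.

By Lemma 4.3, the submodule $V_1=V^C$ is nonzero. Proposition 3.1 and (4.2) give
$$h(C)=h(Q)-h(Q/C)\le h(Q)-h(Q_{V_1})<\log p.$$
Hence in both cases the cyclic $\mathbb F_p[t^{\pm1}]$-module $C/C^p$ has rank zero, and is finite.

Faithfulness gives $V_1\ne V$. By Lemma 4.3 again, $V_2/V_1=(V/V_1)^C$ is nonzero. So $I_CV_2$ is a nonzero submodule. We show that it has rank zero.

Let $v\in V_2$. The map $g\mapsto(g-1)v$ is a homomorphism $C/C^p\to V_1$ that depends only on $v+V_1$. Since $V/V_1$ has rank zero and $C/C^p$ is finite, there is $m\ge1$ such that $t^mv-v\in V_1$ and $\phi^m$ is trivial on $C/C^p$. For $g\in C$ we get
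$$t^m(g-1)v=(\phi^m(g)-1)t^mv=(g-1)v.$$
Thus $I_CV_2$ has rank zero, contradicting $r>0$. ∎

**Theorem 4.6.** *Let $\phi$ be an automorphism of a locally nilpotent, finitely $\phi$-generated group $G$. Suppose $G$ has a finite series of stable normal subgroups whose factors are abelian and have finite entropy. Then $G$ is hypercentral.*

*Proof.* Induct on the length of the series, and let $A$ be its lowest nontrivial term. Then $Q=G/A$ is hypercentral. Repeated use of Proposition 3.1 gives $h(Q)<\infty$.

Let $Z$ be the hypercentre of $G$, that is, the last term of its upper central series. Then $V=A/(A\cap Z)$ is a $Q\rtimes\langle t\rangle$-module of finite entropy, on which $Q$ acts locally nilpotently. Since $G/Z$ has trivial centre, $V^Q=0$. By Proposition 4.5, $A\le Z$. Thus $G/Z$ is a quotient of $Q$. It is hypercentral with trivial centre, so it is trivial. ∎

### 4.4. Proof of Theorem A

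Let $\phi$ be an endomorphism of $G$, and $N$ an invariant normal subgroup. Taking a normal core, we find a solvable, locally nilpotent, normal subgroup $K_0$ of finite index in $G$.

The group $\widehat G$ also has such a subgroup. To see this, fix a nonprincipal ultrafilter on $\mathbb N$, and send $(g_i)\in\widehat G$ to the ultralimit of $g_iK_0$ in the finite group $G/K_0$. This is a homomorphism. Every finitely generated subgroup of its kernel is an image of a finitely generated subgroup of $K_0$. So the kernel is locally nilpotent, with derived length at most that of $K_0$.

By Lemma 2.1, we may therefore assume that $\phi$ is an automorphism and $N$ is stable. Let $K$ be the Hirsch–Plotkin radical of $G$, its largest locally nilpotent normal subgroup [R, §12.1]. It is characteristic and contains $K_0$. It is solvable, because $K/K_0$ is finite and nilpotent.

Write $G$ as the directed union of its finitely $\phi$-generated stable subgroups $G_i$. Applying (F1) to $G_i$, $N\cap G_i$ and $G_iN/N$, and replacing $K$ by $K\cap G_i$, we may assume that $G$ is finitely $\phi$-generated. Then so is $K$, because $K\rtimes\langle t\rangle$ has finite index in $G\rtimes\langle t\rangle$.

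If $h(N)$ or $h(G/N)$ is infinite, (AT) follows from (F1). Otherwise, the derived series of $K\cap N$ and of $K/(K\cap N)$ together give a series as in Theorem 4.6. Hence $K$ is hypercentral.

Intersect the upper central series of $K$ with $N$, and append $N$. The last factor is finite, and the finite-index subgroup $K$ centralizes all the others. This is an FC-central series for $N$ in $G$, so Proposition 3.1 proves (AT). ∎

## 5. Metabelian counterexamples

We use generalized Rudin–Shapiro sequences. The mechanism is a finite-field analogue of one in ergodic theory, where such cocycles over odometers produce spectral multiplicity greater than one [MN, L].

### 5.1. Construction

Let $p\ne q$ be primes, $\omega$ a primitive $q$-th root of unity in characteristic $p$, and $\mathbb F=\mathbb F_p(\omega)$. Fix integers $2\le d_0\le d_1\le\cdots$, and put $\ell_0=1$ and $\ell_{k+1}=d_k\ell_k$. Each $x\in\mathbb N=\{0,1,\dots\}$ has a unique expansion $x=\sum_kx_k\ell_k$ with $0\le x_k<d_k$. Define
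$$c(i,j)=\begin{cases}\omega&\text{if }i=j\ne0,\\1&\text{otherwise,}\end{cases}\qquad a(x)=\prod_{k\ge0}c(x_k,x_{k+1}),\qquad y(x)=\frac{a(x+1)}{a(x)}.$$
If $x\not\equiv-1\pmod{\ell_k}$, adding $1$ to $x$ changes only digits of index less than $k$. Consequently:

$(*)$ *The function $y$ is constant on each residue class modulo $\ell_{k+1}$ that is not congruent to $-1$ modulo $\ell_k$.*

Give $\mathbb F^{\mathbb N}$ the pointwise operations and the shift $(\sigma f)(x)=f(x+1)$. Put $y_i=\sigma^iy$. Let $P_\ell$ be the algebra of $\ell$-periodic functions, and set
$$P=\bigcup_kP_{\ell_k},\qquad \mathcal A_L=P+\sum_{i=0}^{L-1}\sum_{e=1}^{q-1}\mathbb Fy_i^e,\qquad \mathcal A=\bigcup_L\mathcal A_L.$$

**Lemma 5.1.** *Each $\mathcal A_L$ is an algebra.*

*Proof.* Let $\chi_{i,k}$ be the indicator function of $x\equiv-1-i\pmod{\ell_k}$. By $(*)$, $(1-\chi_{i,k})y_i^e\in P$. If $f\in P_{\ell_k}$ takes the value $\lambda$ on the support of $\chi_{i,k}$, then
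$$fy_i^e=\lambda y_i^e+(f-\lambda)(1-\chi_{i,k})y_i^e\in\mathbb Fy_i^e+P.$$
So $P\mathcal A_L\subseteq\mathcal A_L$.

For $i\ne j$, choose $\ell_k>|i-j|$. Then $\chi_{i,k}=\chi_{i,k}(1-\chi_{j,k})$, and both bracketed factors in
$$y_i^ey_j^{e'}=\big[\chi_{i,k}y_j^{e'}\big]y_i^e+\big[(1-\chi_{i,k})y_i^e\big]y_j^{e'}$$
belong to $P$. Finally, $y_i^q=1$. ∎

Let $Q$ be the multiplicative group generated by the $y_i$. Define
$$G=\mathcal A\rtimes Q,\qquad (f,u)(f',u')=(f+uf',uu'),\qquad N=\mathcal A.$$
Then $G$ is a subgroup of $(\mathbb F\rtimes\langle\omega\rangle)^{\mathbb N}$. So it is metabelian and locally finite, and lies in the variety generated by $\mathbb F\rtimes\langle\omega\rangle$.

The shift $\sigma$ is an endomorphism of $G$. Under $\sigma$, the space $P$ has rank zero, $\mathcal A/P$ has $q-1$ module generators, and $Q$ is a cyclic $\mathbb F_q[t]$-module. By (F3),
$$h(\sigma|_N)\le(q-1)\log|\mathbb F|,\qquad h(\sigma_{G/N})\le\log q.\tag{5.1}$$
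Composing $\sigma$ with conjugation by $(0,y)$ gives the endomorphism
$$\psi(f,u)=(y\,\sigma f,\sigma u).$$
By (F2), $h(\psi)=h(\sigma)$.

### 5.2. The twisted shift has large entropy

**Lemma 5.2.** $h(\psi|_N)\ge(\sup_kd_k)\log|\mathbb F|$.

*Proof.* For $0\le j<d_m$, define $W_{m,j}:\mathbb Z\to\mathbb F$ by $W_{m,j}(x)=a(x+j\ell_m)$ for $0\le x<\ell_m$, and by $0$ elsewhere. The definition of $a$ gives
$$W_{m+1,j}(x)=\sum_{i=0}^{d_m-1}c(i,j)W_{m,i}(x-i\ell_m).\tag{5.2}$$
The matrix $(c(i,j))_{0\le i,j<d_m}$ is invertible, as one sees by subtracting column $0$ from the others. Since $d_m\le d_{m+1}$, we obtain
$$W_{m,i}(\,\cdot-i\ell_m)\in\operatorname{span}\{W_{m+1,j}:0\le j<d_{m+1}\}.\tag{5.3}$$

Fix $k\ge1$, put $\ell=\ell_k$, and let $n$ be a positive multiple of $\ell$. A *window* of a sequence $w$ is a vector $(w(x),\dots,w(x+n-1))$ with $\ell\mid x$. Let $S\subseteq\mathbb F^n$ be the span of the windows of $a$. Call $w:\mathbb Z\to\mathbb F$ *admissible* if all its windows lie in $S$. Admissible sequences form a vector space invariant under translation by $\ell\mathbb Z$.

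Choose $m>k$ with $\ell_{m-1}\ge n$. We claim that every $W_{m,i}$ is admissible.

- A window contained in $[0,\ell_m)$ is a window of $a$, and a window disjoint from this interval is zero.
- A window of $W_{m,1}$ crossing the left end of this interval lies, after translation by $\ell_m$, inside $[0,\ell_{m+1})$. By (5.3), it is a linear combination of windows of $a$. The same holds, without translation, for a window of $W_{m,0}$ crossing the right end.
- By (5.2), the block of the first $\ell_{m-1}$ entries of $W_{m,i}$ is independent of $i$ up to a nonzero scalar. So is the block of the last $\ell_{m-1}$ entries. The preceding case therefore covers the boundary windows for every $i$.

This proves the claim. Descending induction using (5.3) shows that every $W_{k,j}$ is admissible.

The $W_{k,j}$ are supported in $[0,\ell)$. By (5.3), their span contains $d_{k-1}$ nonzero sequences with disjoint supports. Translating these by $0,\ell,\dots,n-\ell$ gives
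$$\dim S\ge d_{k-1}n/\ell.$$

Since $\psi^i(f)=a^{-1}\sigma^i(af)$ for $f\in\mathcal A$, and $\sigma P_\ell=P_\ell$, we have
$$a\,T_{n+\ell}(\psi,P_\ell)=\sum_{i=0}^{n+\ell-1}P_\ell\,\sigma^ia.$$
This space is a direct sum over the residue classes $j=0,\dots,\ell-1$. The dimension of summand $j$ is the rank of the matrix
$$\big(a(j+\ell w+i)\big)_{w\ge0,\ 0\le i<n+\ell}.$$
Keep only the columns $\ell-j\le i<\ell-j+n$. The rows are then all the windows of $a$ starting at positive multiples of $\ell$. So each summand has dimension at least $\dim S-1$, and
$$\dim T_{n+\ell}(\psi,P_\ell)\ge d_{k-1}n-\ell.$$
Thus $H(\psi,P_\ell)\ge d_{k-1}\log|\mathbb F|$. ∎

*Proof of Theorem B(1).* Take a finite non-nilpotent group $K_1$ of least order in the variety generated by $K$. All its proper subgroups are nilpotent. By Schmidt's theorem [R, 9.1.9], $K_1=U\rtimes\langle g\rangle$, where $U$ is a Sylow $p$-subgroup and $\langle g\rangle$ is a Sylow $q$-subgroup, for distinct primes $p,q$.

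By minimality, the Frattini subgroup and the centre of $K_1$ are trivial. Hence $U$ is elementary abelian. Since $U\langle g^q\rangle$ is nilpotent, $g^q$ is central, so $g^q=1$. Maschke's theorem and minimality show that $g$ acts irreducibly on $U$. Therefore $K_1\cong\mathbb F_p(\omega)\rtimes\langle\omega\rangle$.

Apply the construction with $d_k=k+2$. By Lemma 5.2,
$$h(\sigma)=h(\psi)\ge h(\psi|_N)=\infty,$$
whereas both entropies in (5.1) are finite. Lemma 2.1 turns this into an example with an automorphism. ∎

### 5.3. Failure of the opposite inequality

Now take $\mathbb F=\mathbb F_3$, $\omega=-1$ and all $d_k=2$. Then $a$ is the Rudin–Shapiro sequence, and $\mathbb F\rtimes\langle\omega\rangle\cong S_3$.

If $Q$ were finite, all $\psi$-trajectories of $P_{\ell_k}$ would lie in the finite space $\sum_{u\in Q}uP_{\ell_k}$, contrary to the proof of Lemma 5.2. So $Q\cong\mathbb F_2[t]$, with basis $y_0,y_1,\dots$. Hence
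$$h(\psi|_N)+h(\psi_{G/N})\ge\log9+\log2=\log18.$$
Theorem B(2) now follows from Lemma 2.1, applied to $\psi$, and the next bound.

**Lemma 5.3.** *In this case, $h(\psi)=h(\sigma)\le\log12$.*

*Proof.* Every finite subset of $G$ lies in a set $E\times B$, where $B=\langle y_0,\dots,y_{L-1}\rangle$ and $E$ is a finite subalgebra of $\mathcal A_L$ containing $B$.

Any $u_j\in\langle y_0,\dots,y_{j-1}\rangle$ is a unit of $\mathcal A_j$, so
$$\mathcal A_{j+1}=u_j\mathcal A_{j+1}=\mathcal A_j+\mathbb Fu_jy_j.$$
There are only finitely many choices of $u_0,\dots,u_{L-1}$. Hence there is a power of two $\ell\ge2$ such that, for every choice,
$$E\subseteq P_\ell+\sum_{j<L}\mathbb Fu_jy_j.\tag{5.4}$$

An element of $T_n(\sigma,E\times B)$ has the form
$$\Big(\sum_{i<n}\gamma_i\sigma^i(e_i),\ \gamma_n\Big),\qquad \gamma_i=\prod_{j<i}\sigma^j(\beta_j),\quad e_i\in E,\ \beta_j\in B.$$
Write $\gamma_n=\prod_{j<n+L}y_j^{b_j}$ with $b\in\{0,1\}^{n+L}$, and put $Y_i=\prod_{j<i}y_j^{b_j}$. The element $\gamma_n/\gamma_i$ involves only $y_j$ with $j\ge i$, while $\gamma_i$ involves only $y_j$ with $j<i+L$. So $\gamma_i\in Y_i\sigma^i(B)$.

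The first coordinate therefore lies in $\sum_{i<n}Y_i\sigma^i(E)$. Applying (5.4) with $\sigma^i(u_j)=Y_{i+j}/Y_i$, we see that it lies in
$$U_b=P_\ell+\sum_{i<n+L}\big(\mathbb FY_iy_i+Y_{i+1}P_\ell\big).$$

Add these summands in order of $i$. If $b_i=0$, then $Y_{i+1}=Y_i$, and the dimension increases by at most one. If $b_i=1$, the new summand is $Y_iy_iP_\ell$. By $(*)$, $y_i$ is constant on all but at most two residue classes modulo $\ell$, so this summand has dimension at most two modulo $Y_iP_\ell$.

Thus $\dim U_b\le\ell+\sum_i(1+b_i)$, and
$$|T_n(\sigma,E\times B)|\le\sum_b|U_b|\le3^\ell(3+9)^{n+L}.$$
The bound follows. ∎

**Remark 5.4.** Proposition 4.4 of [S1] (arXiv numbering) asserts that $h(G)\le h(G')+h(G/G')$ for torsion metabelian groups. The examples of Theorem B(1) refute this: there $G'\le N$, so the right side is finite by the abelian Addition Theorem.

The proof in [S1] depends, through its Lemmas 2.4 and 2.1(d), on an inequality quoted from [GSa, Lemma 3.2]:
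$$[XX'BB':BB']\le[XB:B]\,[X'B':B'].$$
Here $X,X'$ are subsets, $B,B',BB'$ are subgroups, and the brackets count left cosets. This holds when $B$ is normal, but not in general. In $S_3$, take $X=B=B'=\langle(12)\rangle$ and $X'=\{(123)\}$; the two sides are $2$ and $1$. The nilpotent theorem of [S2] does not use this inequality, and neither do we.

## 6. A counterexample among $p$-groups

*Proof of Theorem B(3).* Let $V=\bigoplus_{k\ge1}V_k$, where $V_k$ has the $\mathbb F_p$-basis $\{e_{k,x}:x\in\mathbb Z/2k\}$. Write $V_{>k}=\bigoplus_{j>k}V_j$. Define operators
$$\tau e_{k,x}=e_{k,x+1},\qquad \varepsilon e_{k,x}=\begin{cases}e_{k+1,k+1}&\text{if }x=0,\\0&\text{otherwise,}\end{cases}\qquad \varepsilon_i=\tau^i\varepsilon\tau^{-i}.$$
Let $J_0$ be the algebra of operators that have finitely many nonzero matrix entries and map each $V_k$ into $V_{>k}$. Put
$$J=J_0+\sum_{i\in\mathbb Z}\mathbb F_p\varepsilon_i.$$

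Each $\varepsilon_i$ has at most one nonzero entry in each row and column, so $\varepsilon_iJ_0+J_0\varepsilon_i\subseteq J_0$. If $\varepsilon_j\varepsilon_i$ is nonzero on $V_k$, then $j-i\equiv k+1\pmod{2k+2}$, which forces $k+1\le|j-i|$. Hence $\varepsilon_j\varepsilon_i\in J_0$, and $J^2\subseteq J_0$. In particular, $J$ is an algebra of nilpotent operators.

Let $G=1+J$ and $N=1+J_0$, and let $\phi$ be conjugation by $\tau$. The normal subgroup $N$ is an increasing union of finite stable $p$-groups, obtained by confining the entries of elements of $J_0$ to $V_1\oplus\dots\oplus V_k$. So $h(N)=0$. The quotient $G/N$ is the additive group $J/J_0$, a cyclic $\mathbb F_p[t^{\pm1}]$-module. So $h(G/N)\le\log p$. As an extension of locally finite $p$-groups, $G$ is a locally finite $p$-group.

Let $\psi$ be conjugation by $u=(1+\varepsilon)\tau$. By (F2), $h(\psi)=h(\phi)$. The operator $u$ is the adjacency operator of the directed graph with edges
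$$(k,x)\to(k,x+1),\qquad (k,-1)\to(k+1,k+1).$$
For each $k$ there is a unique shortest path from $(1,1)$ to $(k,k)$. So $e_{k,k}$ has coefficient $1$ in some $u^ne_{1,1}$. The vectors $u^ne_{1,1}$, $n\ge0$, therefore span an infinite-dimensional space, and $V$ has positive rank under $u$.

Fix $k$. The $u$-stable subspace $V_{>k}$ has finite codimension, so it contains a vector $v$ whose iterates $u^iv$, $i\ge0$, are linearly independent. Put $D=V/V_{>k}$. The group
$$\{1+x:\ x(V)\subseteq V_{>k},\ x(V_{>k})=0\}\le N$$
is isomorphic to the additive group $D^*\otimes V_{>k}$, and $\psi$ acts on it diagonally. The subspaces $\psi^i(D^*\otimes v)=D^*\otimes u^iv$ are independent. Hence
$$h(\phi)=h(\psi)\ge(\dim D)\log p=k(k+1)\log p.$$
Since $k$ is arbitrary, $h(\phi)=\infty$. ∎

By Theorem B(1), all finite groups in any variety satisfying the Addition Theorem are nilpotent. We do not know whether the converse holds for non-solvable varieties.
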